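\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dm}{\slashed{\mathcal D}_m}
\newcommand{\Dz}{\slashed{\mathcal D}_0}
\newcommand{\nrm}[2]{\|{#1}\|_{#2}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textbf{\emph{#1.}}}

\title{A short proof of the Keller estimate for Dirac operators,\\ with a correction at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Keller estimate} of Dolbeault, Gontier, Pizzichillo and Van Den Bosch bounds the eigenvalues in the gap of a massive Dirac operator on $\R^d$ in terms of the $\rL^p$ norm of the potential, for $p\ge d$. We give a short proof of their main theorem. Optimal potentials are obtained from the inequalities of H\"older and Sobolev and from Rellich's theorem, by an argument which needs no concentration-compactness alternative and no regularity theory, and which covers the critical exponent $p=d\ge2$. One assertion of the original statement, that the optimal eigenvalue decreases continuously to the bottom of the gap, is shown to be false if $p=d\ge3$. We prove it in all other cases, and we prove the remaining assertions for all $p\ge d\ge1$.
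\end{abstract}

\tableofcontents

\section{Introduction and main results}

How low can the ground state energy of $-\Delta-V$ be, if only the Lebesgue norm $\nrm Vp$ is known? J.B.~Keller answered this question on the line in 1961~\cite{Keller}, and E.H.~Lieb and W.~Thirring took it up in any dimension in~\cite{LT}. A Dirac operator is not semibounded, so that the question has to be asked about the lowest eigenvalue in its spectral gap. This was done by J.~Dolbeault, D.~Gontier, F.~Pizzichillo and H.~Van Den Bosch in~\cite{DGPV}. Our purpose is to give a short proof of their main result and to correct its statement in one limit case.

\medskip Let us fix the setting. Take $d\ge1$, $m>0$, $N=2^{\lfloor(d+1)/2\rfloor}$, and Hermitian $N\times N$ matrices $\alpha_1,\dots,\alpha_d,\beta$ which anticommute pairwise and have square one. The \emph{free Dirac operator}
\[
\Dm:=\Dz+m\,\beta\,,\qquad\Dz:=-\,\ri\sum_{j=1}^d\alpha_j\,\partial_j\,,
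\]
acts on $\rL^2(\R^d,\C^N)$ and satisfies $\Dm^2=-\Delta+m^2$. For $V\in\rL^p(\R^d,\R^+)$ with $p\ge d$, the operator $\Dm-V$ is the distinguished realization of~\cite{Nenciu,DGPV}, whose domain consists of the spinors $\psi$ such that $\psi$, $\sqrt V\,\psi$ and $(\Dm-V)\,\psi$ are square integrable. Thus $\lambda\in(-m,m)$ is an eigenvalue if and only if there is a $\psi\neq0$ with
\begin{equation}\label{eq:pair}
\psi\in\rL^2\,,\qquad\sqrt V\,\psi\in\rL^2\,,\qquad(\Dm-\lambda)\,\psi=V\psi\quad\text{in the sense of distributions}\,.
\end{equation}
We then call $(V,\psi)$ a \emph{$\lambda$-pair}. Let $\lambda_D(V)$ be the infimum of the eigenvalues in $(-m,m)$, with $\lambda_D(V)=m$ if there is none, and let
\begin{equation}\label{eq:Lambda}
\Lambda_D(\alpha,p):=\inf\Big\{\lambda_D(V)\,:\,V\in\rL^p(\R^d,\R^+)\,,\ \nrm Vp=\alpha\Big\}\,.
\end{equation}

\begin{theorem}\label{thm:main}
Let $p\ge d\ge1$. There are $\alpha_\star(p)\in(0,+\infty)$ and $\lambda_\star(p)\in[-m,m)$ with the following properties.
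\begin{enumerate}
\item[\rm(i)] On $[0,\alpha_\star(p))$, the function $\Lambda_D(\cdot,p)$ is continuous and strictly decreasing, with values in $(-m,m]$. It tends to $m$ as $\alpha\to0_+$ and to $\lambda_\star(p)$ as $\alpha\to\alpha_\star(p)_-$.
\item[\rm(ii)] If $(p,d)\neq(1,1)$ and $0<\alpha<\alpha_\star(p)$, the infimum~\eqref{eq:Lambda} is achieved by a potential $V_{\alpha,p}=|\Psi|^{2/(p-1)}$, where $\Psi\in\rL^2(\R^d,\C^N)$ satisfies
\begin{equation}\label{eq:NLD}
\Dm\Psi-|\Psi|^{\frac2{p-1}}\,\Psi=\Lambda_D(\alpha,p)\,\Psi\,,\qquad\int_{\R^d}|\Psi|^{\frac{2p}{p-1}}\,\rd x=\alpha^p\,.
\end{equation}
\item[\rm(iii)] If $p>d$, or if $p=d\le2$, then $\lambda_\star(p)=-m$.
\end{enumerate}
\end{theorem}

\noindent This is~\cite[Theorem~1.1]{DGPV}, with one difference: it is asserted there that $\lambda_\star(p)=-m$ also if $p=d\ge3$. That assertion cannot be proved, because of our second result.

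\begin{theorem}\label{thm:jump}
Let $p=d\ge3$. Then $\lambda_\star(d)>-m$, and $\Lambda_D(\alpha,d)=-m$ for all $\alpha>\alpha_\star(d)$.
\end{theorem}

\noindent Hence $\Lambda_D(\cdot,d)$ jumps at $\alpha_\star(d)$, and no other choice of the critical norm restores the original statement. The existence result behind that statement,~\cite[Theorem~3.1]{DGPV}, is formulated for $p>d$. Its proof uses the local compactness of a Sobolev embedding which becomes critical at $p=d$.

\medskip Let us compare our proof with earlier work. In~\cite{DGPV}, the Birman-Schwinger principle turns~\eqref{eq:Lambda} into a maximization problem for the free resolvent. This problem is solved by the concentration-compactness method of P.-L.~Lions~\cite{Lions}, with separate arguments for vanishing, dichotomy and tight sequences, and with bounds on the resolvent kernel. We keep the maximization problem, and reprove the few facts about it that we need. However, we never show that a maximizing sequence converges. Equation~\eqref{eq:pair} is stable under weak limits and the norm of $V$ can only decrease in the limit, so that \emph{any} non-zero weak limit of eigenfunctions yields an optimal potential.

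This principle is not new. R.L.~Frank and M.~Loss obtain optimal magnetic zero modes as weak limits in~\cite{FL}. The closest work is that of D.~Gontier and H.~Van Den Bosch~\cite{GV}, who apply the principle to $\Dm-V\beta$ with $p>d$. They get a non-zero limit from uniform $\rL^\infty$ and $\mathrm W^{1,p}$ bounds, which rest on Mikhlin's theorem, a bootstrap and Morrey's inequality, with another argument if $p\le2$. We apply their H\"older and interpolation estimate to the \emph{low frequencies} of the eigenfunction only. No regularity is then required, and all exponents $p\ge d$ with $p>1$ are treated at once. Finding non-zero weak limits by translations goes back to~\cite{Lieb,Lions}, and the frequency cut-off is familiar from refined Sobolev inequalities~\cite{GMO}. Our second ingredient is that comparing two values of $\lambda$ keeps the eigenfunctions away from zero in $\rL^2$, even at the critical exponent. This is in the spirit of M.~Struwe's monotonicity trick~\cite{Struwe}.

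Only the value of $\lambda_\star$ for $p=d=2$ involves a sharp constant. There we follow the scheme of H.~Brezis and L.~Nirenberg~\cite{BN}, which was adapted to spinors on compact manifolds in~\cite{Isobe,BX}. Symmetric solutions of the equation in~\eqref{eq:NLD} were constructed in this case by W.~Borrelli~\cite{Bor17,Bor21}.

\paragraph{Structure of the paper.} Section~\ref{sec:BS} introduces the maximization problem. Section~\ref{sec:var} contains the compactness argument and completes the proof of Theorem~\ref{thm:main} for $p>d$. It also gives (i) and (ii) for $p=d\ge2$. The remaining statements for $p=d$, including Theorem~\ref{thm:jump}, are proved in Section~\ref{sec:crit}. Appendix~\ref{app:open} lists two open questions. No result of~\cite{DGPV} or~\cite{GV} is used in the proofs.

\section{The Birman-Schwinger reformulation}\label{sec:BS}

\subsection{The free resolvent and a maximization problem}

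Throughout, $p\ge d\ge1$, $\lambda\in(-m,m)$ and
\[
\kappa:=\sqrt{m^2-\lambda^2}\,,\qquad q:=\frac{2\,p}{p+1}\,,\qquad q':=\frac{2\,p}{p-1}\,.
\]
We write $\langle\cdot,\cdot\rangle$ for the scalar product of $\rL^2$ and its extensions by duality. Unless otherwise stated, constants are locally uniform in $\lambda$. The resolvent
\[
R_\lambda:=(\Dm-\lambda)^{-1}=(\Dm+\lambda)\,(-\Delta+\kappa^2)^{-1}
\]
is a Fourier multiplier with a Hermitian symbol bounded by $C\,(1+|k|)^{-1}$. If $p>1$, Sobolev's inequality gives
\begin{equation}\label{eq:Sob}
\nrm f{q'}\le C\,\nrm f{\rH^{d/(2p)}}\le C\,\nrm f2^{1-d/p}\,\nrm f{\rH^{1/2}}^{d/p}\,.
\end{equation}
By duality $\rL^q\hookrightarrow\rH^{-1/2}$, so that
\begin{equation}\label{eq:res}
\nrm{R_\lambda w}{\rH^{1/2}}\le C\,\nrm wq\,.
\end{equation}
If $p=d=1$, then $R_\lambda$ is the convolution with $(\Dm+\lambda)\,e^{-\kappa|x|}/(2\,\kappa)\in\rL^2\cap\rL^\infty$. In all cases $R_\lambda$ is bounded from $\rL^q$ to $\rL^2\cap\rL^{q'}$. As in~\cite{DGPV}, we consider the finite quantity
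\begin{equation}\label{eq:N}
\cN(\lambda):=\sup\Big\{\langle w,R_\lambda w\rangle\,:\,w\in\rL^q(\R^d,\C^N)\,,\ \nrm wq=1\Big\}\,.
\end{equation}

\begin{lemma}\label{lem:N}
The function $\cN$ is continuous and non-decreasing, with
\[
\cN_\star:=\lim_{\lambda\to(-m)_+}\cN(\lambda)>0\qquad\text{and}\qquad\lim_{\lambda\to m_-}\cN(\lambda)=+\infty\,.
\]
If the supremum $\cN(\lambda)$ is attained, then $\cN(\lambda')>\cN(\lambda)$ for all $\lambda'\in(\lambda,m)$.
\end{lemma}

\begin{lemma}\label{lem:BS}
If $(V,\psi)$ is a $\lambda$-pair and $w:=V\psi$, then $\psi=R_\lambda w$ and
\begin{equation}\label{eq:Holder}
0<\nrm wq^2\le\nrm Vp\,\langle w,R_\lambda w\rangle\le\nrm Vp\,\cN(\lambda)\,\nrm wq^2\,.
\end{equation}
In particular $\nrm Vp\ge1/\cN(\lambda)$. Conversely, there are $\lambda$-pairs with $V$ bounded and compactly supported, and $\nrm Vp$ arbitrarily close to $1/\cN(\lambda)$.
\end{lemma}

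\subsection{Proofs of Lemmas~\ref{lem:N} and~\ref{lem:BS}}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
If $\nrm wq=1$, then $\frac{\rd}{\rd\lambda}\langle w,R_\lambda w\rangle=\nrm{R_\lambda w}2^2\in(0,C]$. This proves everything but the two limits. Fix a non-zero $f\in C_c^\infty(\R^d)$ and a unit vector $\xi\in\C^N$ with $\beta\,\xi=\xi$. By anticommutation, $\alpha_j\,\xi$ is orthogonal to $\xi$. For $w=(\Dm-\lambda)(f\,\xi)$, we therefore have $\langle w,R_\lambda w\rangle=(m-\lambda)\,\nrm f2^2$, while $\nrm wq$ stays bounded as $\lambda\to-m$. Hence $\cN_\star>0$. For $w(x)=f(\kappa\,x)\,\xi$, scaling gives
\[
\frac{\langle w,R_\lambda w\rangle}{\nrm wq^2}=(m+\lambda)\,\kappa^{\frac dp-2}\,\frac{\langle f,(1-\Delta)^{-1}f\rangle}{\nrm fq^2}\,,
\]
which tends to $+\infty$ as $\lambda\to m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:BS}]
By H\"older's inequality, $\nrm wq^2\le\nrm Vp\,\nrm{\sqrt V\psi}2^2$. By~\eqref{eq:pair}, $\psi=R_\lambda w$. Hence $w\neq0$ and $\nrm{\sqrt V\psi}2^2=\langle w,R_\lambda w\rangle$, which proves~\eqref{eq:Holder}.

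Conversely, let $w$ be bounded and compactly supported, with $\nrm wq=1$ and $\langle w,R_\lambda w\rangle>0$. Set $W:=|w|^{q/p}$ and $\phi:=w/\sqrt W$, with $\phi=0$ where $W=0$, so that $\nrm Wp=\nrm\phi2=1$. The \emph{Birman-Schwinger operator} $K:=\sqrt W\,R_\lambda\,\sqrt W$ is self-adjoint, and it is compact by Rellich's theorem. It therefore has an eigenvalue $\mu\ge\langle\phi,K\phi\rangle=\langle w,R_\lambda w\rangle$, with an eigenvector $g$. The spinor $\psi:=R_\lambda\sqrt W\,g$ satisfies $\sqrt W\,\psi=\mu\,g\neq0$ and $(\Dm-\lambda)\,\psi=\mu^{-1}\,W\psi$. Thus $(W/\mu,\psi)$ is a $\lambda$-pair and $\nrm{W/\mu}p\le1/\langle w,R_\lambda w\rangle$. By density, $\langle w,R_\lambda w\rangle$ can be taken arbitrarily close to $\cN(\lambda)$.
\end{proof}

\section{The variational problem}\label{sec:var}

\subsection{Optimizing sequences and proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

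In this section, $p>1$. An \emph{optimizing sequence} at $\lambda$ is a sequence of $\lambda$-pairs $(V_n,\psi_n)$ with $\nrm{V_n}p\to1/\cN(\lambda)$, normalized so that $w_n:=V_n\,\psi_n$ satisfies $\nrm{w_n}q=1$. Such sequences exist by Lemma~\ref{lem:BS}. By~\eqref{eq:res} and~\eqref{eq:Holder},
\begin{equation}\label{eq:opt}
\psi_n=R_\lambda w_n\ \text{is bounded in }\rH^{1/2}\qquad\text{and}\qquad\langle w_n,\psi_n\rangle\to\cN(\lambda)\,.
\end{equation}

\begin{proposition}\label{prop:compact}
Assume that $\psi_n$ does not tend to $0$ in $\rL^2$, for some optimizing sequence at $\lambda$. Then there is a $\lambda$-pair $(V,\Psi)$ with $\nrm Vp=1/\cN(\lambda)$ and $V=|\Psi|^{2/(p-1)}$. Moreover, the supremum~\eqref{eq:N} is attained at $V\Psi/\nrm{V\Psi}q$.
\end{proposition}

\noindent The proof is given in Section~\ref{sec:proofcompact}. Let us first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}: {\rm(i)} and {\rm(ii)} for $p>1$, and {\rm(iii)} for $p>d$]
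We define
\[
\alpha_\star(p):=1/\cN_\star\qquad\text{and}\qquad\lambda_\star=\lambda_\star(p):=\inf\big\{\lambda\in(-m,m)\,:\,\cN(\lambda)>\cN_\star\big\}\,.
\]
If $\lambda\in(\lambda_\star,m)$, there is a $\lambda'\in(-m,\lambda)$ with $\cN(\lambda')<\cN(\lambda)$. For an optimizing sequence at $\lambda$, the resolvent identity and~\eqref{eq:res} give
\[
\cN(\lambda)-\cN(\lambda')+o(1)\le\big\langle w_n,(R_\lambda-R_{\lambda'})\,w_n\big\rangle=(\lambda-\lambda')\,\langle R_{\lambda'}w_n,\psi_n\rangle\le C\,\nrm{\psi_n}2\,.
\]
Hence Proposition~\ref{prop:compact} applies at every $\lambda\in(\lambda_\star,m)$. By Lemma~\ref{lem:N}, $\cN$ is then a continuous, strictly increasing bijection from $(\lambda_\star,m)$ onto $(\cN_\star,+\infty)$.

Given $\alpha\in(0,\alpha_\star(p))$, let $\lambda:=\cN^{-1}(1/\alpha)$. If $\nrm Vp=\alpha$, any eigenvalue $\lambda'$ of $\Dm-V$ in the gap satisfies $\cN(\lambda')\ge1/\alpha$ by Lemma~\ref{lem:BS}, that is, $\lambda'\ge\lambda$. The potential of Proposition~\ref{prop:compact} has norm $\alpha$ and admits the eigenvalue $\lambda$. It is therefore optimal, the corresponding $\Psi$ solves~\eqref{eq:NLD}, and
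\[
\Lambda_D(\alpha,p)=\cN^{-1}(1/\alpha)\,.
\]
Since $\Lambda_D(0,p)=m$, this proves (i) and (ii).

Now let $p>d$. For any $\lambda\in(-m,m)$, we deduce from~\eqref{eq:opt} and~\eqref{eq:Sob} that
\[
\cN(\lambda)+o(1)\le\nrm{\psi_n}{q'}\le C\,\nrm{\psi_n}2^{1-d/p}\,.
\]
Proposition~\ref{prop:compact} applies in the whole gap. Thus $\cN$ is strictly increasing on $(-m,m)$, and $\lambda_\star=-m$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:compact}}\label{sec:proofcompact}

\noindent$\bullet$ \textbf{\emph{A non-zero weak limit.}} Along a subsequence, $\nrm{\psi_n}2^2\ge2\,\delta>0$. Let $\Pi$ be the projection onto the frequencies $|k|\le M$. As $(\psi_n)$ is bounded in $\rH^{1/2}$, we can fix $M$ so that $\nrm{\Pi\,\psi_n}2^2\ge\delta$ for all $n$. The symbol of $R_\lambda\Pi$ is bounded and compactly supported, so that $f_n:=R_\lambda\Pi\,\psi_n=G*\psi_n$ for a matrix-valued function $G\in\rL^2$. By H\"older's inequality,
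\[
\delta\le\langle R_\lambda w_n,\Pi\,\psi_n\rangle=\langle w_n,f_n\rangle\le\nrm{f_n}{q'}\le\nrm{f_n}2^{1-1/p}\,\nrm{f_n}\infty^{1/p}\le C\,\nrm{f_n}\infty^{1/p}\,.
\]
After translating $(V_n,\psi_n)$, we may thus assume that $|G*\psi_n(0)|\ge c>0$. Along a further subsequence, $\psi_n\rightharpoonup\psi$ in $\rH^{1/2}$ and $V_n\rightharpoonup V\ge0$ in $\rL^p$. Then $|G*\psi(0)|\ge c$, and so $\psi\neq0$.

\step{The limit is optimal} The sequence $(\psi_n)$ is bounded in $\rL^{q'}$ and converges in $\rL^2_{\rm loc}$ by Rellich's theorem. It therefore converges in $\rL^{p/(p-1)}_{\rm loc}$, because $p/(p-1)<q'$. Hence $V_n\,\psi_n\to V\psi$ in the sense of distributions. Since $\psi\in\rL^{q'}$, we also have $\sqrt V\,\psi\in\rL^2$, and $(V,\psi)$ is a $\lambda$-pair. By weak lower semicontinuity, $\nrm Vp\le1/\cN(\lambda)$. Comparing with~\eqref{eq:Holder}, we find that $\nrm Vp=1/\cN(\lambda)$ and that $w:=V\psi$ is a maximizer for~\eqref{eq:N}, once $\psi$ is normalized so that $\nrm wq=1$.

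\step{The nonlinear equation} The Euler-Lagrange equation of~\eqref{eq:N} reads
\[
\psi=R_\lambda w=\cN(\lambda)\,|w|^{q-2}\,w\,.
\]
Solving for $w$ gives $V\psi=c_0\,|\psi|^{2/(p-1)}\,\psi$ with a constant $c_0>0$. Moreover $V=0$ a.e.\ on $\{\psi=0\}$, since otherwise $(V\,\mathbf 1_{\{\psi\neq0\}},\psi)$ would be a $\lambda$-pair violating Lemma~\ref{lem:BS}. Thus $V=|\Psi|^{2/(p-1)}$ with $\Psi:=c_0^{(p-1)/2}\,\psi$.\qed

\section{The critical exponent}\label{sec:crit}

From now on, $p=d$. We set $a:=m+\lambda$ and $b:=m-\lambda$, so that $a\,b=\kappa^2$. The dilations $w_\eps(x):=\eps^{-d/q}\,w(x/\eps)$ preserve the $\rL^q$ norm, and
\begin{equation}\label{eq:dil}
\langle w_\eps,R_\lambda w_\eps\rangle=\Big\langle w,\big(\Dz+\eps\,(m\,\beta-\lambda)\big)^{-1}w\Big\rangle=:Q_\eps(w)\,.
\end{equation}

\subsection{The case $d=1$}

We prove that $\Lambda_D(\alpha,1)=m\cos\alpha$ on $[0,\pi)$, which gives Theorem~\ref{thm:main} with $\alpha_\star(1)=\pi$ and $\lambda_\star(1)=-m$. This formula is due to~\cite{DGPV}, where an angular variable is also used in Appendix~D.

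In a suitable basis, the equation for $\psi=(\varphi,\chi)^\top$ is $\varphi'=-(V+a)\,\chi$, $\chi'=(V-b)\,\varphi$, and it is enough to consider real solutions. With $\psi=\rho\,(\cos\theta,\sin\theta)^\top$ and $\lambda=m\cos\gamma$, $\gamma\in(0,\pi)$, it becomes
\begin{equation}\label{eq:Pruefer}
\theta'=V+m\,(\cos\gamma-\cos2\theta)\,,\qquad\rho'=-\,m\,\rho\,\sin2\theta\,.
\end{equation}
Let $V$ be bounded and compactly supported. A non-zero solution is square integrable if and only if, modulo $\pi$, $\theta=-\gamma/2$ near $-\infty$ and $\theta=\gamma/2$ near $+\infty$. Start from $\theta=-\gamma/2$. Since $\theta'>0$ whenever $\gamma/2-\pi<\theta<-\gamma/2$, the angle never goes below $-\gamma/2$. For an eigenfunction it must therefore cross $[-\gamma/2,\gamma/2]$ upwards, and $\theta'\le V$ there. Hence $\nrm V1\ge\gamma$. By Lemma~\ref{lem:BS}, $1/\cN(\lambda)\ge\gamma$, and the bound $\nrm V1\ge\gamma$ extends to all $\lambda$-pairs. This proves that $\Lambda_D(\alpha,1)\ge m\cos\alpha$.

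Conversely, let $\alpha\in(0,\pi)$ and $V=(\alpha/L)\,\mathbf 1_{[0,L]}$, and solve~\eqref{eq:Pruefer} with $\theta(0)=-\gamma/2$. The quantity $\theta(L)-\gamma/2$ depends continuously on $\gamma$ and differs from $\alpha-\gamma$ by at most $2\,m\,L$. For small $L$, it vanishes at some $\gamma$ with $|\gamma-\alpha|\le2\,m\,L$, and then $m\cos\gamma$ is an eigenvalue. We conclude by letting $L\to0$.\qed

\subsection{The case $d=2$}

It remains to prove that $\lambda_\star(2)=-m$. Up to a change of basis and a reflection of $\R^2$, the matrices $\alpha_1$, $\alpha_2$, $\beta$ are the Pauli matrices. With $z=x_1+\ri\,x_2$, $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$, we have $\Dz(\varphi,\chi)^\top=-2\,\ri\,(\partial\chi,\bar\partial\varphi)^\top$. The operator $\Dz^{-1}$ is the convolution with $\ri\,\boldsymbol\alpha\cdot x/(2\pi|x|^2)$, and it maps $\rL^{4/3}$ to $\rL^4$ by Sobolev's inequality. The next lemma is the Euclidean form of C.~B\"ar's eigenvalue bound on the sphere~\cite{Bar}. We include a proof.

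\begin{lemma}\label{lem:Bar}
For all $w\in\rL^{4/3}(\R^2,\C^2)$, we have $Q_0(w):=\langle w,\Dz^{-1}w\rangle\le\frac1{2\sqrt\pi}\,\nrm w{4/3}^2$.
\end{lemma}

\begin{proof}
We may assume that $w\in C_c^\infty$, $\nrm w{4/3}=1$ and $Q_0(w)>0$. Choose $W\in C_c^\infty$ with $W\ge|w|^{2/3}$ and $\nrm W2$ arbitrarily close to $1$. The operator $\sqrt W\,\Dz^{-1}\sqrt W$ is compact, as its kernel is weakly singular and compactly supported, and $\nrm{w/\sqrt W}2\le1$. The construction of Lemma~\ref{lem:BS} gives $\mu\ge Q_0(w)$ and $\psi=(\varphi,\chi)^\top\neq0$ such that $\psi=\Dz^{-1}(V\psi)$ with $V=W/\mu$. It is enough to show that $\nrm V2^2\ge4\pi$.

Since $V\in C_c^\infty$, the spinor $\psi$ is smooth and $u:=|\psi|^2=O(|x|^{-2})$. From $\partial\chi=\frac\ri2\,V\varphi$ and $\bar\partial\varphi=\frac\ri2\,V\chi$, we obtain
\[
\partial u=\bar\varphi\,\partial\varphi+\chi\,\partial\bar\chi\qquad\text{and}\qquad\bar\partial\partial u=|\partial\varphi|^2+|\partial\bar\chi|^2-\tfrac14\,V^2\,u\,.
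\]
By the Cauchy-Schwarz inequality, $\Delta\log u\ge-V^2$ on $\{u>0\}$. Hence $U:=\log u+\frac1{2\pi}\log|\cdot|*V^2$ is subharmonic on this set, and it tends to $-\infty$ at its boundary. If $\nrm V2^2<4\pi$, then $U$ also tends to $-\infty$ at infinity, which contradicts the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(iii)} for $p=d=2$]
As in Section~\ref{sec:proofmain}, it suffices to check the assumption of Proposition~\ref{prop:compact} at every $\lambda\in(-m,m)$.

\step{If the assumption fails, then $\cN(\lambda)\le1/(2\sqrt\pi)$} Suppose that $\nrm{\psi_n}2\to0$ for an optimizing sequence. Then $\nrm{w_n}1\le\nrm{V_n}2\,\nrm{\psi_n}2\to0$ and $\nrm{w_n}{\rH^{-1}}\le C\,\nrm{\psi_n}2\to0$. The symbol of $R_\lambda-\Dz^{-1}=R_\lambda\,(\lambda-m\,\beta)\,\Dz^{-1}$ is bounded by $C\,|k|^{-1}(1+|k|)^{-1}$. Splitting the frequencies at $|k|=1$, we get
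\[
\big|\langle w_n,R_\lambda w_n\rangle-Q_0(w_n)\big|\le C\,\big(\nrm{w_n}1^2+\nrm{w_n}{\rH^{-1}}^2\big)\to0\,,
\]
and the claim follows from~\eqref{eq:opt} and Lemma~\ref{lem:Bar}.

\step{In fact $\cN(\lambda)>1/(2\sqrt\pi)$} Consider
\[
\psi=\begin{pmatrix}\varphi\\ \chi\end{pmatrix}:=\frac1{1+|z|^2}\begin{pmatrix}1\\ \ri\,z\end{pmatrix}\,,\qquad w=\begin{pmatrix}w_+\\ w_-\end{pmatrix}:=\Dz\psi=\frac{2\,\psi}{1+|z|^2}\,.
\]
We have $Q_0(w)=\langle w,\psi\rangle=2\pi$ and $\nrm w{4/3}^2=4\,\pi^{3/2}$, which is an equality case in Lemma~\ref{lem:Bar}. In Fourier variables,
\[
Q_\eps(w)=\int_{\R^2}\frac{\langle\widehat w,\boldsymbol\alpha\cdot k\,\widehat w\rangle_{\C^2}+\eps\,a\,|\widehat w_+|^2-\eps\,b\,|\widehat w_-|^2}{|k|^2+\eps^2\kappa^2}\,\rd k\,.
\]
Here $|\widehat w_-|=|k|\,|\widehat\varphi|$ with $\varphi\in\rL^2$, and so $|\langle\widehat w,\boldsymbol\alpha\cdot k\,\widehat w\rangle_{\C^2}|\le2\,|k|^2\,|\widehat w_+|\,|\widehat\varphi|$. The function $\eps^2\kappa^2/(|k|^2+\eps^2\kappa^2)$ has $\rL^2$ norm $\sqrt\pi\,\eps\,\kappa$. By the Cauchy-Schwarz inequality,
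\[
\frac{Q_\eps(w)-Q_0(w)}\eps\ge a\int_{\R^2}\frac{|\widehat w_+|^2\,\rd k}{|k|^2+\eps^2\kappa^2}-b\,\nrm\varphi2^2-2\sqrt\pi\,\kappa\,\nrm{\widehat w_+}\infty\,\nrm\varphi2\,.
\]
As $w_+$ is positive and integrable, $\widehat w_+$ is bounded and continuous with $\widehat w_+(0)\neq0$. The integral therefore diverges as $\eps\to0$. Since $a>0$, we have $Q_\eps(w)>Q_0(w)$ for small $\eps$, and we conclude with~\eqref{eq:dil}.
\end{proof}

\subsection{The case $d\ge3$: proof of Theorem~\ref{thm:jump}}

Let $\lambda\in(\lambda_\star,m)$ and let $(V,\Psi)$ be the optimal pair of Section~\ref{sec:var}, so that $\nrm Vd<\alpha_\star(d)$. We are going to bound
\[
t:=\sqrt{b/a}=\sqrt{(m-\lambda)/(m+\lambda)}
\]
independently of $\lambda$, which proves that $\lambda_\star>-m$. In this section, constants depend only on $d$ and $\alpha_\star(d)$. We write $\Psi=\varphi+\chi$ with $\beta\,\varphi=\varphi$ and $\beta\,\chi=-\chi$.

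\step{A Pohozaev identity} For $w=V\Psi$, the function $\eps\mapsto Q_\eps(w)$ in~\eqref{eq:dil} is maximal at $\eps=1$. Its derivative there is $-\langle\Psi,(m\,\beta-\lambda)\,\Psi\rangle=a\,\nrm\chi2^2-b\,\nrm\varphi2^2$. Hence
\begin{equation}\label{eq:Poho}
\nrm\chi2=t\,\nrm\varphi2\neq0\,.
\end{equation}

\step{A linear estimate} We replace $\Psi$ and $V$ by $\Psi(\cdot/\kappa)$ and $\kappa^{-1}\,V(\cdot/\kappa)$, which affects neither $\nrm Vd$ nor~\eqref{eq:Poho}. The equation becomes $\Dz\chi=(V-t)\,\varphi$, $\Dz\varphi=(V+1/t)\,\chi$. Applying $\Dz$ to the first identity, we get
\begin{equation}\label{eq:second}
A\,\chi=\Dz(V\varphi)\qquad\text{with}\qquad A:=-\Delta+1+t\,V\,.
\end{equation}
Since $d\ge3$, the inequalities of H\"older and Sobolev give $\nrm{Vf}2\le C\,\nrm{\nabla f}2$ for $f\in\rH^1$. Thus $A\ge1$ is self-adjoint on $\rH^2$, and $V\varphi$, $V\chi\in\rH^{-1}$. We test~\eqref{eq:second} with $h:=A^{-1}\chi\in\rH^2$ and obtain
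\begin{equation}\label{eq:test}
\nrm\chi2^2=\langle V\,\Dz h,\varphi\rangle\le C\,\nrm{(1-\Delta)\,h}2\,\nrm\varphi2\le C\,\big(\nrm\chi2+t\,\nrm{Vh}2\big)\,\nrm\varphi2\,.
\end{equation}
To estimate $Vh$, we note first that
\[
t\int_{\R^d}V\,|h|^2\,\rd x\le\langle h,A\,h\rangle\le\nrm\chi2^2\,.
\]
Next, $V\ge0$ implies the pointwise bound $|h|\le g:=(1-\Delta)^{-1}|\chi|$, for instance by Trotter's formula. As $\rH^2\hookrightarrow\rL^{2d/(d-3)}$, where the exponent is $\infty$ if $d=3$, we have
\[
\int_{\R^d}V^3\,|h|^2\,\rd x\le\nrm Vd^3\,\nrm g{2d/(d-3)}^2\le C\,\nrm\chi2^2\,.
\]
By the Cauchy-Schwarz inequality, these two bounds give $\nrm{Vh}2\le C\,t^{-1/4}\,\nrm\chi2$. Inserting this into~\eqref{eq:test} and using~\eqref{eq:Poho}, we find that $t\le C\,(1+t^{3/4})$. Hence $t$ is bounded, as claimed.

\step{Above the critical norm} Let $\alpha>\alpha_\star(d)$, $\lambda\in(-m,m)$ and $0<\eps<m-|\lambda|$. Since $1/\cN(\lambda)\le\alpha_\star(d)$, Lemma~\ref{lem:BS} provides a bounded, compactly supported potential $V$ with $\nrm Vd<\alpha$ for which $\lambda$ is an eigenvalue. Choose a ball $B$ such that $\widetilde V:=V+\eps\,\mathbf 1_B$ has norm $\alpha$. The spectrum of $\Dm-\widetilde V$ meets $[\lambda-\eps,\lambda+\eps]$, and it is discrete in the gap by Weyl's theorem. Thus $\Lambda_D(\alpha,d)\le\lambda+\eps$. Letting $\eps\to0$ and then $\lambda\to-m$ completes the proof.\qed

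\appendix
\section{Open questions}\label{app:open}

Two questions are left open by Theorem~\ref{thm:jump}, for $p=d\ge3$.
\begin{itemize}
\item What is the value of $\lambda_\star(d)$? A formal first order expansion of~\eqref{eq:dil} at the massless solutions $(1+|x|^2)^{-d/2}\,(1+\ri\,\boldsymbol\alpha\cdot x)\,\xi$, with $\beta\,\xi=\xi$, changes sign at $\lambda=-m/(d-1)$. We have not proved that this is the threshold.
\item What is the value of $\Lambda_D(\alpha_\star(d),d)$, and is it achieved?
\end{itemize}

\end{document}
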